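\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathsf F}
\newcommand{\Pa}{\mathsf P}
\newcommand{\G}{\mathsf G}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Ock}{\mathsf{Ock}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\Capp}{\mathrm{Cap}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
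\newcommand{\EXP}{\textsc{2ExpTime}}
\renewcommand{\emptyset}{\varnothing}

\title[Ockhamist tense logic]{The axiomatics and complexity of \\ Ockhamist tense logic under full semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prior's Ockhamist logic is the fragment of second-order tense logic over trees that quantifies over histories, i.e.\ maximal chains. Its Henkin (`bundled') semantics has long been axiomatised. For the intended full semantics, Reynolds announced a system with infinitely many limit closure schemes.

We give a finite axiomatisation. One limit scheme in two formula variables, added to the usual axioms and irreflexivity rule for bundles, is complete for the full semantics over arbitrary trees. The same argument yields an elementary decision procedure, and we show that the logic is \EXP-complete.
\end{abstract}
\maketitle

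\section{Introduction}

\subsection{Background and motivation}
A second-order language has two semantics. In a \emph{Henkin} structure its quantifiers range over a prescribed family of sets, and in a \emph{full} structure they range over all sets. Becker, Das, Marin and Padhiar \cite{BDMP} recently gave axiomatisations and cut-free calculi for second-order tense logic that are complete for Henkin structures. They point out that no proof system can do the same for full structures. This raises the question of which second-order tense languages allow the gap to be closed, and by which axioms.

The classical instance of this question is Prior's \emph{Ockhamist} logic \cite{Prior}. Time is a tree, the tenses are read along a \emph{history}, i.e.\ a maximal chain, and a modality $\Box$ quantifies over the histories through the present moment. Being a history is definable by propositional quantifiers, so this is a fragment of second-order tense logic over trees. Its Henkin structures are the \emph{bundled} trees, in which only some histories are admitted. The two semantics differ \cite{Burgess79,Thomason}: the formula
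\[
\Box\G\Diamond\F\Box p\to\Diamond\G\F p
\]
is valid on full trees, but fails in a bundle that omits the limits of its histories.

The obstacle to completeness is well known. When a model is built by adding witnessing histories, uncountably many further chains emerge as limits, and these too must respect every $\Box$-formula. Over arbitrary trees there is a second difficulty, absent from $\mathsf{CTL}^*$. An emergent chain may have to be continued beyond its limit, which creates new emergent chains in turn.

\subsection{Contributions}
Our main results are:
\begin{enumerate}[(i)]
\item soundness and completeness, for the full semantics, of a system $\Ock$ with finitely many schemes and rules (Main Theorem~\ref{main:complete}); and,
\item \EXP-completeness of validity (Main Theorem~\ref{main:complexity}).
\end{enumerate}
Both hold whether atoms depend only on the moment, or also on the history, or are of both kinds. They come from the cycle of implications in Figure~\ref{fig:tour}, in which being \emph{certified} is a condition on finite data computed from the formula.

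\begin{figure}[ht]
\[
A\text{ consistent}
\ \xrightarrow{\ \text{Thm.~\ref{thm:certified}}\ }\
A\text{ certified}
\ \xrightarrow{\ \text{Thm.~\ref{thm:model}}\ }\
A\text{ satisfiable}
\ \xrightarrow{\ \text{Prop.~\ref{prop:sound}}\ }\
A\text{ consistent}
\]
\caption{The route to the main results.}\label{fig:tour}
\end{figure}

Two ideas drive the argument. First, limit closure for two definable sets implies limit closure for any finite number of them (Proposition~\ref{prop:dense}). Second, the continuation that limit closure supplies for an emergent chain either leaves the definable region in which the chain was built or reaches a case already solved. Hence the transfinite construction is governed by a finite induction (Theorem~\ref{thm:regions}).

\subsection{Related works}
The bundled logic was axiomatised by Gabbay, using his irreflexivity rule \cite{Gabbay} (see \cite{Thomason}), by Zanardo \cite{Zanardo}, and by Reynolds \cite{Reynolds02}. The axiomatisation problem for the full logic is discussed in \cite{Burgess79,Thomason}.

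The closest work is that of Reynolds \cite{Reynolds03}. He introduced limit closure schemes $\mathsf{LC}_n$, one for each $n$, and announced that together with the bundled system they are complete. His paper outlines a proof; to our knowledge the full argument has not been published. Our scheme $\Lim$ is his $\mathsf{LC}_2$. What is new in (i) is that this single scheme suffices, as well as the proof, which does not rely on his. For discrete time, Reynolds axiomatised $\mathsf{CTL}^*$ and its extension by past operators \cite{Reynolds01,Reynolds05}.

Decidability of the full logic is due to Gurevich and Shelah \cite{GS}. They decide a much richer theory, which is non-elementary, and we know of no earlier elementary bound for Ockhamist logic.

We borrow several techniques. Colours, as sets of types, are used as in \cite{Reynolds01}. Our recursion on sets of events follows the analysis of Muller games by McNaughton and Zielonka \cite{McNaughton,Zielonka}. The proof of Proposition~\ref{prop:dense} is inspired by latest appearance records \cite{GH}. Section~\ref{sec:complexity} uses mosaics as in \cite{Reynolds97}, and a lower bound in the style of \cite{JL}.

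\subsection{Structure of the paper}
Section~\ref{sec:axioms} presents the logic and proves soundness. Section~\ref{sec:henkin} studies its canonical Henkin structure, and Section~\ref{sec:cert} defines certificates. Section~\ref{sec:extract} extracts a certificate from the canonical structure, and Section~\ref{sec:model} turns a certificate into a full model. Section~\ref{sec:complexity} settles the complexity. We end with some perspectives and conclusions.

\section{A finite axiomatisation of Ockhamist logic}\label{sec:axioms}

\subsection{Syntax and full semantics}
Fix a countably infinite set of propositional symbols $p,q,\dots$, an arbitrary subset of which are declared \textbf{local}. \textbf{Formulas} are given by:
\[
A,B\ ::=\ p\mid\top\mid\neg A\mid A\wedge B\mid\F A\mid\Pa A\mid\Diamond A
\]
The duals of $\F,\Pa,\Diamond$ are $\G,\Hs,\Box$. (So the two boxes of \cite{BDMP} are our $\G$ and $\Hs$.) A superscript $=$ includes the present: $\G^=A:=A\wedge\G A$, $\F^=A:=A\vee\F A$, and likewise for the past.

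\begin{definition}[Models]
A \textbf{tree} is a strict partial order in which the predecessors of each element are linearly ordered. A \textbf{history} is a maximal chain. A \textbf{model} is a tree with a truth value for each symbol $p$ at each pair $(x,h)$, where $h$ is a history and $x\in h$. For local $p$ this value must not depend on $h$. Boolean connectives are read as usual, and:
\begin{itemize}
\item $x,h\vDash\F A$ if $y,h\vDash A$ for some $y\in h$ with $y>x$;
\item $x,h\vDash\Pa A$ if $y,h\vDash A$ for some $y<x$;
\item $x,h\vDash\Diamond A$ if $x,h'\vDash A$ for some history $h'$ containing $x$.
\end{itemize}
A formula is \textbf{valid} if it holds at every pair in every model.
\end{definition}

Trees need not be discrete, well-founded, connected or countable. We use the interval notations $(x,y]$ and $[x,y]$. A set $D$ is \textbf{cofinal} in a set $U$ if every $y\in U$ has a \emph{strictly} later element of $U\cap D$.

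\subsection{The system}
Write $\nm(q):=\Box(q\wedge\Hs\neg q)$.

\begin{definition}[Axiomatisation]
$\Ock$ has the schemes and rules of normal modal logic for each of $\F,\Pa,\Diamond$, the $\mathsf{S5}$ schemes for $\Diamond$, and:
\[
\begin{array}{r@{\ :\quad}l}
\mathsf{Conv}& A\to\G\Pa A\qquad A\to\Hs\F A\\
\mathsf{Trans}& \F\F A\to\F A\\
\mathsf{Lin}& \F A\to\G(\Pa A\vee A\vee\F A)\qquad \Pa A\to\Hs(\Pa A\vee A\vee\F A)\\
\mathsf{Past}& \Pa A\to\Box\Pa\Diamond A\\
\mathsf{End}& (\G\bot\wedge A)\to\Box A\\
\mathsf{Loc}& p\to\Box p\quad\text{for local }p\\
\Name& \text{from }\nm(q)\to A\text{ infer }A,\text{ if $q$ does not occur in }A\\[2pt]
\Lim& \Box\G^=\big((\Diamond A\to\Diamond\F\Diamond B)\wedge(\Diamond B\to\Diamond\F\Diamond A)\big)\\
\multicolumn{1}{r}{}&\quad\to\Diamond\G^=\big((\Diamond A\to\F\Diamond B)\wedge(\Diamond B\to\F\Diamond A)\big)
\end{array}
\]
A formula is \textbf{consistent} if its negation is not a theorem.
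\end{definition}

\begin{maintheorem}[Soundness and completeness]\label{main:complete}
$\Ock\vdash A$ if and only if $A$ is valid.
\end{maintheorem}

\begin{maintheorem}[Complexity]\label{main:complexity}
Validity is \EXP-complete.
\end{maintheorem}

We begin with the easy direction.

\begin{proposition}[Soundness]\label{prop:sound}
Every theorem of $\Ock$ is valid.
\end{proposition}
\begin{proof}
We treat the three less familiar cases. $\mathsf{End}$ holds because the last element of a history lies on no other history. For $\Name$, if $A$ fails at $(x,h)$, reinterpret $q$ to hold exactly at $x$.

For $\Lim$, suppose its premiss holds at $x$. Let $D$ and $E$ be the sets of $y\geq x$ at which $\Diamond A$ and $\Diamond B$ hold, respectively. If both are empty then any history through $x$ will do. Otherwise, every element of $D\cup E$ starts an increasing $\omega$-sequence alternating between $D$ and $E$. By Zorn's lemma there is a maximal nonempty chain $\gamma\subseteq D\cup E$ in which $D$ and $E$ are both cofinal. Extend it to a history $h$, which contains $x$. No element of $D\cup E$ lies above all of $\gamma$, since an alternating sequence from it would extend $\gamma$. So every element of $h\cap(D\cup E)$ is followed on $h$ by elements of both $D$ and $E$.
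\end{proof}

\section{Model theory: the canonical Henkin structure}\label{sec:henkin}

\subsection{Witnessed theories}
This subsection is the standard treatment of rules like $\Name$, cf.~\cite[Section~4.7]{BdRV}. \textbf{Contexts} are given by $C::=[\cdot]\mid B\wedge C\mid\F C\mid\Pa C\mid\Diamond C$. A \textbf{theory} is a maximal consistent set $\Gamma$ such that, whenever $C[\top]\in\Gamma$, also $C[\nm(q)]\in\Gamma$ for some $q$.

\begin{lemma}[Existence]\label{lem:exist}
Every consistent formula belongs to a theory. Moreover, let $\Gamma$ be a theory and $\mathsf M\in\{\F,\Pa,\Diamond\}$. If $\mathsf MB\in\Gamma$, then some theory $\Delta\ni B$ has $\mathsf MA\in\Gamma$ for all $A\in\Delta$.
\end{lemma}
\begin{proof}
Each $\mathsf M$ has a converse $\mathsf M'$, namely $\Pa,\F,\Diamond$ respectively, and $B\wedge\mathsf MA$ is consistent iff $\mathsf M'B\wedge A$ is. By induction on $C$, for any $B$ there is therefore a formula $B^C$ such that, for all $A$, $B\wedge C[A]$ is consistent iff $B^C\wedge A$ is. So by $\Name$, if $B\wedge C[\top]$ is consistent, then so is $B\wedge C[\nm(q)]$ for fresh $q$. Adding these witnesses during the Lindenbaum construction proves the first claim.

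For the second, build ever stronger conjunctions $B=B_0,B_1,\dots$ with $\mathsf MB_i\in\Gamma$, treating all formulas and contexts in turn. For a formula, add it or its negation; by normality one choice keeps the invariant. For a context $C$ with $\mathsf M(B_i\wedge C[\top])\in\Gamma$, add $C[\nm(q)]$, where $q$ is supplied by $\Gamma$ for the context $\mathsf M(B_i\wedge C)$. Let $\Delta$ consist of the consequences of the $B_i$.
\end{proof}

\subsection{Lines and moments}
For theories $\Gamma,\Delta$, write $\Gamma\prec\Delta$ if $\F A\in\Gamma$ for all $A\in\Delta$, and $\Gamma\sim\Delta$ if $\Diamond A\in\Gamma$ for all $A\in\Delta$. By $\mathsf{Conv}$ and Lemma~\ref{lem:exist}, membership in theories obeys the Kripke clauses for $\F,\Pa,\Diamond$ along $\prec,\succ,\sim$. As usual, $\sim$ is an equivalence relation, $\prec$ is transitive, and any two successors, or any two predecessors, of a theory are equal or comparable.

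Call $q$ a \textbf{name} of $\Gamma$ if $\nm(q)\in\Gamma$. Every theory has a name. Theories related by $\sim$ have the same names, and theories related by $\prec$ have none in common. Hence the connected components of $\prec$ are countable strict linear orders. We call them \textbf{lines}, and we call the $\sim$-classes \textbf{moments}.

\begin{lemma}[Common past]\label{lem:past}
If $\Gamma\prec\Delta\sim\Delta'$ then $\Gamma\sim\Gamma'\prec\Delta'$ for some $\Gamma'$.
\end{lemma}
\begin{proof}
Let $q$ name $\Gamma$ and let $A\in\Gamma$. By $\mathsf{Past}$ we have $\Pa\Diamond(\nm(q)\wedge A)\in\Delta'$. So some $\Gamma'\prec\Delta'$ contains $\nm(q)$ and $\Diamond A$. A line has at most one member named $q$, so $\Gamma'$ does not depend on $A$.
\end{proof}

Order the moments by $x<y$ if $\Gamma\prec\Delta$ for some $\Gamma\in x$ and $\Delta\in y$. By Lemma~\ref{lem:past} this is a tree, and a line that meets $y$ meets every $x\leq y$, exactly once. We write $y\in\lambda$ if the line $\lambda$ meets $y$, and treat parts of $\lambda$ as chains of moments. The lines play the role of the admitted histories.

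A set $D$ of moments is \textbf{definable above} $x$ if there is a formula $d$ such that, for all $y\geq x$ and $\Gamma\in y$, we have $y\in D$ iff $d\in\Gamma$. Such sets are closed under Boolean operations. Moreover, if $q$ names $x$, then above $x$:
\begin{itemize}
\item $\Diamond\F^=d$ defines the set of $y$ such that some $z\geq y$ is in $D$;
\item $\Hs^=(\Pa^=\nm(q)\to d)$ defines the set of $y$ such that $[x,y]\subseteq D$.
\end{itemize}

\subsection{From two cofinal sets to many}
A \textbf{subtree at} $x$ is a set $U$ of moments $\geq x$ such that $x\in U$ and $[x,y]\subseteq U$ for all $y\in U$. The next result is our only use of $\Lim$.

\begin{proposition}[Limit closure]\label{prop:dense}
Let $U$ be a subtree at $x$ and let $D_1,\dots,D_k\subseteq U$, where $k\geq0$. Suppose $U,D_1,\dots,D_k$ are definable above $x$ and cofinal in $U$. Then they are all cofinal in $\lambda\cap U$ for some line $\lambda$ through $x$.
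\end{proposition}
\begin{proof}
Applying $\Lim$ at $x$ to defining formulas gives:
\begin{itemize}
\item[$(*)$] If $U=E\cup E'$, where $E,E'$ are definable above $x$ and cofinal in $U$, then both are cofinal in $\lambda\cap U$ for some line $\lambda$ through $x$.
\end{itemize}
We argue by induction on $k$, for all $x$ and $U$ at once. For $k=0$ take $E=E'=U$. For the step, let $D$ be a further set, and suppose that no line through $x$ works for $D,D_1,\dots,D_k$.

Let $E$ consist of those $y\in U$ that lie on a line $\lambda'$ such that:
\begin{enumerate}[(a)]
\item no moment $\geq y$ of $\lambda'$ is in $D$; and,
\item for each $i$ there is $z_i\in D_i\cap[x,y]$ such that no moment $\geq z_i$ of $\lambda'$ is in $D$.
\end{enumerate}
If $u,d,d_i$ define $U,D,D_i$ above $x$, and $q$ names $x$, then $E$ is defined above $x$ by
\[
u\wedge\Diamond\Big(\G^=\neg d\wedge\bigwedge_i\Pa^=\big(\Pa^=\nm(q)\wedge d_i\wedge\G^=\neg d\big)\Big).
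\]

We claim that $E$ is cofinal in $U$. Given $y\in U$, the inductive hypothesis at $y$ gives a line $\lambda'$ through $y$ with $U,D_1,\dots,D_k$ cofinal in $\lambda'\cap U$. This line passes through $x$, so by assumption $D$ is not cofinal in $\lambda'\cap U$. Hence all sufficiently late moments of $\lambda'\cap U$ are in $E$.

Also $U\setminus E$ is cofinal in $U$, as it contains $D$. By $(*)$ there is a line $\lambda$ through $x$ with both $E$ and $U\setminus E$ cofinal in $\lambda\cap U$.

Suppose $D$ is not cofinal in $\lambda\cap U$. Take $y\in\lambda\cap E$ with no moment $\geq y$ of $\lambda$ in $D$, and take $z_i$ as in (b). The intervals $[z_i,y]$ avoid $D$. So $\lambda$ itself witnesses that all later moments of $\lambda\cap U$ are in $E$, which is impossible.

Thus $D$ is cofinal in $\lambda\cap U$. Given $w\in\lambda\cap D$, take $y\in\lambda\cap E$ with $y>w$. The $z_i$ from (b) must lie in $(w,y]$. So every $D_i$ is cofinal in $\lambda\cap U$ too, contrary to our assumption.
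\end{proof}

\section{Certificates}\label{sec:cert}
Fix a formula $A_0$, and let $\Sigma$ consist of its subformulas and $\top$.

\subsection{Types, colours and threads}
A \textbf{type} is a triple $t=(t^-,t^0,t^+)$ of subsets of $\Sigma$, to be read as what is true earlier, now and later. We require that $t^0$ contains $\top$ and respects $\neg$ and $\wedge$, and that, for $\F A\in\Sigma$ and $\Pa A\in\Sigma$ respectively,
\[
\F A\in t^0\iff A\in t^+,\qquad\qquad\Pa A\in t^0\iff A\in t^-.
\]
A \textbf{colour} is a nonempty set $c$ of types such that:
\begin{itemize}
\item for $t\in c$ and $\Diamond A\in\Sigma$, we have $\Diamond A\in t^0$ iff $A\in s^0$ for some $s\in c$;
\item the sets $t^0$, for $t\in c$, agree on local symbols;
\item if $t\in c$ and $t^+=\emptyset$, then $c=\{t\}$.
\end{itemize}
A \textbf{coloured} tree has a colour $\col(y)$ at each node $y$.

An \textbf{interface} is a pair $I=(I^-,I^+)$ of subsets of $\Sigma$, to be read as what is true somewhere below and somewhere above a cut. It is \textbf{initial} if $I^-=\emptyset$ and \textbf{final} if $I^+=\emptyset$. The interfaces just before and just after a type are
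\[
\inn(t):=(t^-,t^0\cup t^+),\qquad\out(t):=(t^-\cup t^0,t^+).
\]
We put $\out[c]:=\{\out(t)\mid t\in c\}$.

\begin{definition}[Threads]
Let $J$ be a coloured chain. A \textbf{thread} on $J$ from $I$ to $K$ is a choice of $f(y)\in\col(y)$, for $y\in J$, such that:
\begin{align*}
f(y)^-&=I^-\cup f(J_{<y}), & K^-&=I^-\cup f(J),\\
f(y)^+&=K^+\cup f(J_{>y}), & I^+&=K^+\cup f(J).
\end{align*}
Here $f(J'):=\bigcup_{z\in J'}f(z)^0$. We say that $J$ \textbf{fulfils} $I$ if it carries a thread from $I$ to a final interface.
\end{definition}

Threads restrict to convex parts, and they concatenate along a common interface. If $J$ has a last element $y$ then $K=\out(f(y))$.

The canonical structure provides examples. A theory $\Gamma$ has the type
\[
(\{A\in\Sigma\mid\Pa A\in\Gamma\},\ \Gamma\cap\Sigma,\ \{A\in\Sigma\mid\F A\in\Gamma\}).
\]
The types of the members of a moment $x$ form a colour $\col(x)$; the last two conditions hold by $\mathsf{Loc}$ and $\mathsf{End}$. The set of moments of a given colour is definable. The types along a line form a thread from an initial to a final interface.

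\subsection{Threads at limits}
We isolate the information about a limit that matters to threads. For an interface $\kappa$, call a type $t$ \textbf{$\kappa$-stable} if $(t^-,t^+)=\kappa$ and $t^0\subseteq\kappa^-\cap\kappa^+$. The set $\E$ of \textbf{events} consists of symbols $\mathrm{no}(\kappa)$ and $\mathrm{has}(\kappa,A)$, for $A\in\Sigma$. The set $\ev(c)$ of events \textbf{occurring} in a colour $c$ contains:
\begin{itemize}
\item $\mathrm{no}(\kappa)$, if $c$ has no $\kappa$-stable type;
\item $\mathrm{has}(\kappa,A)$, if $c$ has a $\kappa$-stable type $t$ with $A\in t^0$.
\end{itemize}
This set is nonempty, since no type is $(\emptyset,\emptyset)$-stable. For a set $J$ of coloured nodes put $\ev(J):=\bigcup_{y\in J}\ev(\col(y))$.

For $X\subseteq\E$, let $\Av(X)$ be the set of interfaces $K$ for which there is $\kappa$ with
\[
\kappa^-=K^-,\quad K^+\subseteq\kappa^+,\quad\mathrm{no}(\kappa)\notin X,\quad\mathrm{has}(\kappa,A)\in X\text{ for all }A\in\kappa^+\setminus K^+.
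\]

\begin{lemma}[Limits]\label{lem:limit}
Let $\gamma$ be a coloured chain with a cofinal increasing $\omega$-sequence, and let $X$ be the set of events occurring cofinally in $\gamma$.
\begin{enumerate}
\item If $\gamma$ carries a thread to $K$, then $K\in\Av(X)$.
\item If $K\in\Av(X)$, then there are $y\in\gamma$ and $t\in\col(y)$ such that $\gamma_{>y}$ carries a thread from $\out(t)$ to $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Along a thread $f$ the sets $f(y)^-$ increase and the sets $f(y)^+$ decrease. So they eventually form a constant pair $\kappa$, and $f(y)$ is eventually $\kappa$-stable. Thus $\mathrm{no}(\kappa)\notin X$. As $\gamma$ has no last element, $K^-=\kappa^-$. Also $K^+\subseteq\kappa^+$, and each $A\in\kappa^+\setminus K^+$ is in $f(z)^0$ for cofinally many $z$.

(2) Take $\kappa$ witnessing $K\in\Av(X)$, and take $y$ such that all colours from $y$ onwards have $\kappa$-stable types. Choose a $\kappa$-stable type at each of these nodes, in such a way that each $A\in\kappa^+\setminus K^+$ is in $f(z)^0$ for cofinally many $z$. This is possible by serving these finitely many formulas in turn along a cofinal sequence. The type $t$ chosen at $y$ has $\out(t)=\kappa$, and the choices above $y$ form a thread from $\kappa$ to $K$.
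\end{proof}

\subsection{Segments}
Let $\I$ be a set of interfaces. A coloured tree is \textbf{grounded} in $\I$ if, for every node $y$ and \emph{every} $t\in\col(y)$, the chain of nodes $\leq y$ carries a thread from a member of $\I$ whose value at $y$ is $t$. A \textbf{segment over} $\I$ is a countable, possibly empty, coloured chain grounded in $\I$.

An \textbf{outcome} is a pair of a set of events and a colour. The outcome of a node $y$ of a segment $J$ is $(\ev(J_{\leq y}),\col(y))$. For a set $O$ of outcomes, an \textbf{$O$-segment} is one whose nodes all have outcomes in $O$.

\begin{definition}[Fans and caps]
A \textbf{fan} for a colour $c$ is a disjoint union of segments $J_t$ over $\out[c]$, one for each $t\in c$, such that $J_t$ fulfils $\out(t)$. Let $\Fan(O)$ be the set of colours that have a fan made of $O$-segments.

A \textbf{cap} for $X\subseteq\E$ is a segment over $\Av(X)$ that fulfils some member of $\Av(X)$. We write $\Capp(X,O)$ if $X$ has a cap that is an $O$-segment.
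\end{definition}

A fan supplies the witnessing histories at a node. A cap continues an emergent chain, and an empty cap allows it to end.

\subsection{The winning colours}
For $X\subseteq\E$, a set $S$ of colours and an event $e$, put
\[
\langle X,S\rangle:=\{(Y,c)\mid Y\subseteq X,\ c\in S\},\qquad
\langle X,S\rangle_e:=\{(Y,c)\in\langle X,S\rangle\mid e\in Y\}.
\]

\begin{definition}[Winning colours]\label{def:win}
We define sets of colours $\Win(X,O)$ by recursion on $|X|$, using the abbreviation
\[
\Step(X,O):=\Fan\big(O\cup\langle X,\Win(X,O)\rangle\big).
\]
Put $\Win(\emptyset,O):=\emptyset$. For $X\neq\emptyset$, let $\Win(X,O)$ be the least set $S$ of colours such that, writing $O_S:=O\cup\langle X,S\rangle$:
\begin{enumerate}[(W1)]
\item $\Step(X\setminus\{e\},O_S)\subseteq S$ for all $e\in X$;
\item if $\Capp(X,O_S)$, and $Z$ is a set of colours with $Z\subseteq\Step(X\setminus\{e\},O_S\cup\langle X,Z\rangle_e)$ for all $e\in X$, then $Z\subseteq S$.
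\end{enumerate}
\end{definition}

By induction on $|X|$, all these operations are monotone in $O$, so the least set exists. Informally, $c\in\Win(X,O)$ says that we can build above $c$ using only events in $X$, leaving unfinished only nodes with outcomes in $O$. In (W1) we avoid one event altogether. In (W2) we make every event of $X$ recur, and cap the resulting limits.

\begin{definition}[Certificates]
$A_0$ is \textbf{certified} if some $\langle\E,\Win(\E,\emptyset)\rangle$-segment over the set of initial interfaces fulfils an initial interface $I$ with $A_0\in I^+$.
\end{definition}

\section{From consistency to certificates}\label{sec:extract}
We work in the canonical structure. A \textbf{region} is a set $R$ of moments that is definable above each of its members. An \textbf{escape} from $R$ is an outcome $(\ev(J),\col(y))$ where, for some $a\in R$ with $a<y$, the chain $J$ is a final part of $(a,y]$ such that
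\[
(a,y]\setminus J\subseteq R\qquad\text{and}\qquad J\not\subseteq R.
\]

\begin{theorem}[Regions]\label{thm:regions}
Let $R$ be a region with $\ev(R)\subseteq X$, and let $O$ contain all escapes from $R$. Then $\col(x)\in\Win(X,O)$ for all $x\in R$.
\end{theorem}
\begin{proof}
We use induction on $|X|$. If $X=\emptyset$ then $R=\emptyset$, so let $X\neq\emptyset$. The inductive hypothesis is used through the following claim.

\smallskip
\emph{Claim.} Let $x\in R$ and $e\in X$, and let $R'\subseteq R$ be a region in which $e$ does not occur. Suppose $O'$ contains $(\ev(J),\col(y))$ whenever $J$ is a final part of an interval $(a,y]$ with
\begin{equation}\label{eq:exit}
a\in R'\cup\{x\},\qquad(a,y]\setminus J\subseteq R',\qquad J\not\subseteq R'.
\end{equation}
Then $\col(x)\in\Step(X\setminus\{e\},O')$.

\smallskip
Indeed $O'$ contains all escapes from $R'$, so the colours of $R'$ are in $\Win(X\setminus\{e\},O')$. For $t\in\col(x)$, take a line having type $t$ at $x$, and let $J_t$ be a copy of its part above $x$. It fulfils $\out(t)$. It is grounded in $\out[\col(x)]$, since every type at a moment $y>x$ is realised by a line, and that line passes through all of $[x,y]$. If $(x,y]\subseteq R'$, then the outcome of $y$ is in $\langle X\setminus\{e\},\Win(X\setminus\{e\},O')\rangle$. Otherwise it is in $O'$, by \eqref{eq:exit} with $a=x$. This proves the Claim.

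\smallskip
Let $S:=\Win(X,O)$ and let $Z$ be the set of colours of $R$ that are not in $S$. Call a moment \emph{unsolved} if it is in $R$ and its colour is in $Z$. Suppose, for contradiction, that there is one. For unsolved $x$, put
\[
U_x:=\{y\geq x\mid\text{there is an unsolved }z\geq y\text{ with }[x,z]\subseteq R\}.
\]
This is a subtree at $x$, contained in $R$ and definable above $x$. We observe:
\begin{itemize}
\item[$(\dagger)$] Let $a\in U_x$ and let $J$ be a final part of $(a,y]$ with $(a,y]\setminus J\subseteq U_x$ and $J\not\subseteq U_x$. Then $(\ev(J),\col(y))\in O_S$.
\end{itemize}
If $J\not\subseteq R$, this outcome is an escape from $R$. If $J\subseteq R$, then $[x,y]\subseteq R$, and $y$ cannot be unsolved, as this would give $J\subseteq U_x$. So $\col(y)\in S$ and the outcome is in $\langle X,S\rangle$.

We now distinguish two cases.

\smallskip
\emph{Case 1: for some unsolved $x$, some $e\in X$ does not occur in $U_x\setminus\{x\}$.} The set $R':=U_x\setminus\{x\}$ is a region. By $(\dagger)$, the Claim applies with $O':=O_S$. Then (W1) gives $\col(x)\in S$, a contradiction.

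\smallskip
\emph{Case 2: for every unsolved $x$, every $e\in X$ occurs in $U_x\setminus\{x\}$.} We verify both premisses of (W2) for $Z$.

Fix an unsolved $x$. Each $e\in X$ occurs cofinally in $U_x$: any $y\in U_x$ has an unsolved $z\geq y$ in $U_x$, and $U_z\subseteq U_x$. By Proposition~\ref{prop:dense} there is a line $\lambda$ through $x$ such that $\gamma:=\lambda\cap U_x$ has no last element and every $e\in X$ occurs cofinally in $\gamma$. No other event occurs in $\gamma$, since $\gamma\subseteq R$.

Let $J$ be the part of $\lambda$ above $\gamma$. The line $\lambda$, and every line through a moment of $J$, carries a thread on $\gamma$. By Lemma~\ref{lem:limit}(1) each such thread ends in $\Av(X)$. Hence $J$ is grounded in $\Av(X)$, and by the thread of $\lambda$ it fulfils a member of $\Av(X)$. Its outcomes are in $O_S$, by $(\dagger)$ with $a=x$. So $\Capp(X,O_S)$ holds.

Next let $x$ be any unsolved moment and let $e\in X$. Let $R'$ be the region of those moments of $R$ at which $e$ does not occur, and consider $J$ and $y$ as in \eqref{eq:exit}. If $J\not\subseteq R$, the outcome $(\ev(J),\col(y))$ is an escape from $R$. If $J\subseteq R$, then $e\in\ev(J)\subseteq X$ and $\col(y)\in S\cup Z$. In both cases the outcome is in $O_S\cup\langle X,Z\rangle_e$. So the Claim gives
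\[
\col(x)\in\Step(X\setminus\{e\},O_S\cup\langle X,Z\rangle_e).
\]
Now (W2) yields $Z\subseteq S$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:certified}
If $A_0$ is consistent then it is certified.
\end{theorem}
\begin{proof}
The set of all moments is a region with no escapes. So by Theorem~\ref{thm:regions} every moment has its colour in $\Win(\E,\emptyset)$. Take a line through a theory containing $A_0$. Its moments form a segment over the initial interfaces, because every type at every moment is realised by a line. Its own thread starts from an initial $I$ with $A_0\in I^+$ and ends in a final interface.
\end{proof}

\section{From certificates to full models}\label{sec:model}
From here on we no longer need the canonical structure.

\subsection{Grafting}
A \textbf{forest over} $\I$ is a coloured tree that is grounded in $\I$ and in which \emph{every} history fulfils some member of $\I$. The empty tree is allowed, and has the empty chain as its only history. A fan for $c$ is a forest over $\out[c]$.

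To \textbf{graft} a tree on a node $y$ is to place a fresh copy of it above $y$, incomparable with the other nodes above $y$.

\begin{lemma}[Grafting]\label{lem:graft}
Let $T$ be a forest over $\I$. On each node $y$ of some subset of $T$, graft a forest over $\out[\col(y)]$. The result is a forest over $\I$, and every history of $T$ is still a history.
\end{lemma}
\begin{proof}
An old history could only be extended if it had a last node $y$. In that case its thread has a value $t$ at $y$ with $t^+=\emptyset$, so $\col(y)=\{t\}$. No nonempty chain carries a thread from $\out(t)$, since $\top\notin t^+$. So any forest grafted on $y$ is empty.

Each new history consists of the nodes $\leq y$, for some $y$, followed by a history of the forest grafted on $y$. The threads provided by that forest start from $\out(s)$ for various $s\in\col(y)$. Since $T$ is grounded, each of them extends backwards to a thread from $\I$. This gives both required properties.
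\end{proof}

\subsection{Blocks}
All trees below are assembled from segments, and the outcome of a node is computed within its own segment. A \textbf{block} for $c$ is a forest over $\out[c]$ whose histories include the nonempty segments of a chosen fan for $c$. A node $y$ is \textbf{saturated} once a block for $\col(y)$ has been grafted on it. An \textbf{$(X,O)$-block} is a block in which, for each unsaturated node $y$:
\begin{itemize}
\item the outcome of $y$ is in $O$; and,
\item only events in $X$ occur at the nodes below the segment of $y$.
\end{itemize}
This condition becomes weaker as $X$ and $O$ grow. A fan made of $O$-segments is an $(X,O)$-block for every $X$.

\begin{lemma}[Substitution]\label{lem:subst}
Suppose every colour in $S$ has an $(X,O)$-block. If $c$ has an $(X,O\cup\langle X,S\rangle)$-block, then $c$ has an $(X,O)$-block.
\end{lemma}
\begin{proof}
Let $y$ be an unsaturated node whose outcome is not in $O$. Then $\col(y)\in S$, and only events in $X$ occur at nodes $\leq y$. Graft an $(X,O)$-block on every such $y$, and apply Lemma~\ref{lem:graft}.
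\end{proof}

\begin{proposition}\label{prop:blocks}
Every colour in $\Win(X,O)$ has an $(X,O)$-block.
\end{proposition}
\begin{proof}
We use induction on $|X|$, for all $O$; the case $X=\emptyset$ is vacuous. By the inductive hypothesis and Lemma~\ref{lem:subst}, for all $e\in X$ and all $O'$,
\begin{equation}\label{eq:step}
\text{every colour in }\Step(X\setminus\{e\},O')\text{ has an }(X,O')\text{-block}.
\end{equation}
Let $S$ be the set of colours having an $(X,O)$-block. It suffices to show that $S$ satisfies (W1) and (W2). By Lemma~\ref{lem:subst}, a colour is in $S$ as soon as it has an $(X,O_S)$-block. So (W1) follows from \eqref{eq:step}.

Now assume the premisses of (W2). By \eqref{eq:step}, each $c\in Z$ has an $(X,O_S\cup\langle X,Z\rangle_e)$-block $B_{c,e}$ for each $e\in X$. Let $e_0,e_1,\dots$ list each member of $X$ infinitely often, and fix $c\in Z$. We build blocks $T_0\subseteq T_1\subseteq\cdots$, starting with $T_0:=B_{c,e_0}$.

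Call a node \emph{active at stage $i$} if it was added at stage $i$, is unsaturated in $T_i$, and has outcome outside $O_S$. Its outcome is then in $\langle X,Z\rangle_{e_i}$. Obtain $T_{i+1}$ by grafting $B_{\col(y),e_{i+1}}$ on each node $y$ active at stage $i$. By induction, only events in $X$ occur at or below an active node.

A history of $\bigcup_iT_i$ is of one of two kinds. Either it is a history of some $T_i$, or it is the downward closure $\gamma$ of a sequence $y_0<y_1<\cdots$ with $y_i$ active at stage $i$. In the second case $e_{i+1}$ occurs in $(y_i,y_{i+1}]$, so the events occurring cofinally in $\gamma$ are exactly those of $X$. On top of each such $\gamma$, place a fresh copy of a cap witnessing $\Capp(X,O_S)$. Call the result $T$.

Consider a thread on a cap, or on an initial part of it, that starts from some $K\in\Av(X)$. By Lemma~\ref{lem:limit}(2) it extends backwards through a final part of $\gamma$, to a thread from $\out(t)$ for some $y\in\gamma$ and $t\in\col(y)$. As $y$ belongs to some $T_i$, which is grounded, it extends further to a thread from $\out[c]$. Hence $T$ is grounded in $\out[c]$, and each $\gamma$ followed by its cap fulfils a member of $\out[c]$.

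The remaining histories of $T$ are exactly those of the $T_i$. So $T$ is a block for $c$. Each unsaturated node has outcome in $O_S$, and only events in $X$ occur below its segment. Thus $T$ is an $(X,O_S)$-block, and $c\in S$.
\end{proof}

\subsection{Putting it all together}

\begin{theorem}\label{thm:model}
If $A_0$ is certified then it is satisfiable.
\end{theorem}
\begin{proof}
Take a certifying segment. By Proposition~\ref{prop:blocks}, we can graft an $(\E,\emptyset)$-block on each of its nodes. We obtain a forest $T$ over the initial interfaces in which every node is saturated.

For each history $h$ of $T$ we choose a thread $f_h$ from an initial to a final interface, taking care that:
\begin{equation}\label{eq:witness}
\text{for all $y\in T$ and $t\in\col(y)$, some history $h\ni y$ has $f_h(y)=t$.}
\end{equation}
Consider the segment $J_t$ of the fan at $y$. If it is empty then $t^+=\emptyset$, so $\col(y)=\{t\}$ and any history through $y$ will do. Otherwise the nodes $\leq y$ together with $J_t$ form a history $h$, since our constructions never extend such a history. As $T$ is grounded and $J_t$ fulfils $\out(t)$, we may choose $f_h$ with $f_h(y)=t$. Different pairs $(y,t)$ have disjoint segments, and so concern different histories. Choose the remaining threads arbitrarily.

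Let $p$ be true at $(y,h)$ iff $p\in f_h(y)^0$. For local $p$ this does not depend on $h$. By induction on $A\in\Sigma$,
\[
y,h\vDash A\iff A\in f_h(y)^0.
\]
For $\F$ and $\Pa$, use that $f_h$ is a thread from an initial to a final interface. For $\Diamond$, use \eqref{eq:witness} and the definition of a colour.

Finally, some node $y$ of the certifying segment has a type $t\in\col(y)$ with $A_0\in t^0$. By \eqref{eq:witness}, $A_0$ is true at $(y,h)$ for some $h$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:complete}]
Soundness is Proposition~\ref{prop:sound}. If $A$ is not a theorem then $\neg A$ is consistent, and so satisfiable by Theorems~\ref{thm:certified} and~\ref{thm:model}.
\end{proof}

\section{Complexity}\label{sec:complexity}
By Figure~\ref{fig:tour}, $A_0$ is satisfiable iff it is certified. Let $n:=|\Sigma|$. There are $2^{O(n)}$ types, interfaces and events. Let $N=2^{2^{O(n)}}$ bound the numbers of colours, of outcomes, and of the mosaics defined below.

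\subsection{Finding segments}

\begin{lemma}\label{lem:mosaic}
Given $O$, $\I$ and $I$, one can decide in time $N^{O(1)}$ whether some $O$-segment over $\I$ fulfils $I$.
\end{lemma}
\begin{proof}
A \emph{mosaic} is a tuple $M=(\I,\rho,Y,Y')$, where $\I$ is a set of interfaces, $Y\subseteq Y'\subseteq\E$, and $\rho$ is a set of pairs $(I,K)$ of interfaces with $I^-\subseteq K^-$ and $K^+\subseteq I^+$. A segment $J$ over $\I$ \emph{realises} $M$ if:
\begin{itemize}
\item $J$ carries a thread from $I$ to $K$ for each $(I,K)\in\rho$;
\item $Y\cup\ev(J)=Y'$, and $(Y\cup\ev(J_{\leq y}),\col(y))\in O$ for all $y\in J$.
\end{itemize}
It suffices to compute the realisable mosaics, and then to inspect those of the form $(\I,\{(I,K)\},\emptyset,Y')$ with $K$ final.

A \emph{split} of $M$ consists of a colour $c$ and two mosaics
\[
(\I,\rho_1,Y,Y_1),\qquad(\out[c],\rho_2,Y_1\cup\ev(c),Y')
\]
such that:
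\begin{itemize}
\item $(Y_1\cup\ev(c),c)\in O$;
\item for each $t\in c$ there is $I\in\I$ with $(I,\inn(t))\in\rho_1$;
\item each $(I,K)\in\rho$ \emph{passes through} some $t\in c$, meaning that $(I,\inn(t))\in\rho_1$ and $(\out(t),K)\in\rho_2$.
\end{itemize}
A mosaic has two kinds of \emph{defects}. One is an event in $Y'\setminus Y$, and a split \emph{cures} it if it occurs in $c$. The other is a pair $(I,K)\in\rho$ together with a formula $A\in(K^-\setminus I^-)\cup(I^+\setminus K^+)$. A split cures this if $(I,K)$ passes through some $t$ with $A\in t^0$.

Let $\mathcal M$ be the largest set of mosaics in which every defect of every member is cured by a split into members. It is computable by elimination in time $N^{O(1)}$. We claim that it is the set of realisable mosaics.

Suppose $J$ realises $M$. Any defect has a witnessing node $y\in J$. Split at $y$, letting $\rho_1$ and $\rho_2$ consist of all pairs threaded by $J_{<y}$ and $J_{>y}$. These two chains realise the two halves. So all realisable mosaics are in $\mathcal M$.

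Conversely, given $M\in\mathcal M$, we build finite coloured chains with a member of $\mathcal M$ in each gap, the two ends included. We start from the empty chain with $M$ in its only gap. We also maintain finitely many assignments of types, which will become threads. There is one across the whole chain for each pair in $\rho$, and one from the left end to $y$, with value $t$ at $y$, for each node $y$ and $t\in\col(y)$. The invariant is that the two interfaces of an assignment on either side of a gap form a pair in that gap's relation.

A step inserts a node $y$ into a gap according to a split. Each assignment crossing the gap is extended by a type through which its pair passes. For $t\in\col(y)$, the split supplies a pair $(I,\inn(t))$. If $y$ is leftmost then $I\in\I$, and we start a new assignment from $I$. Otherwise $I=\out(s)$ for a type $s$ at the preceding node, and we extend a copy of the assignment that ends there in $s$.

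The invariant gives the inclusions $\supseteq$ in the four equations defining a thread, and likewise for the event sets recorded by the gaps. Suppose an instance of a converse inclusion does not yet have a witnessing node. Then the formula or event in question appears or disappears across some gap on the relevant side, and this is a defect. Curing it, and choosing the curing type for the assignment concerned, provides a witness permanently. There are only countably many such requirements, so we can meet them all in $\omega$ steps. The union of the chains realises $M$.
\end{proof}

\subsection{The upper bound}
By Lemma~\ref{lem:mosaic}, $\Fan$ and $\Capp$ are computable in time $N^{O(1)}$. Compute $\Win(X,O)$ by iteration from below. In each round, compute the largest $Z$ allowed in (W2) by iteration from above. This makes $N^{O(1)}$ recursive calls, each with a smaller $X$. The recursion has depth at most $|\E|=2^{O(n)}$, so the total time is
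\[
N^{O(|\E|)}=2^{2^{O(n)}}.
\]
Further applications of Lemma~\ref{lem:mosaic}, one for each initial interface, decide whether $A_0$ is certified. So satisfiability is in \EXP.

\subsection{The lower bound}
Alternating exponential space equals \EXP\ \cite{CKS}. So we may fix an alternating machine, with a \EXP-hard language, that uses $2^k$ cells on inputs of length $k$. We assume that each configuration has two moves, that all computations halt, and that halting configurations repeat themselves. An input is then accepted iff the existential player can avoid the rejecting state forever.

We describe a configuration by a row of $2^k$ \emph{tiles}. A tile records the contents of a cell and its two neighbours, the move that produced the configuration, and the player who owns it. The state is stored in the scanned cell. We omit tiles that mention the rejecting state, or whose owner disagrees with the state they mention. Adjacent tiles are \emph{horizontally compatible} if their windows overlap correctly and their moves and owners agree. A pair $(d,d')$ is \emph{vertically compatible} if the middle cell of $d'$ results from the window of $d$ under the move recorded in $d'$.

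We use an atom $m$ for \emph{marked} moments, atoms $a_1,\dots,a_k$ for an address, and one atom for each tile. Each of these stands for a formula $\Box p$, so that it depends only on the moment. Put
\begin{align*}
\widehat B&:=\F^=(m\wedge\G\neg m\wedge B),\\
\mathrm{next}(B)&:=\Diamond\big(\F m\wedge\neg\F(m\wedge\F m)\wedge B\big),\\
\mathrm{same}&:=m\wedge\F m\wedge\textstyle\bigwedge_i(a_i\leftrightarrow\widehat{a_i}).
\end{align*}
On a history with a last marked moment, and up to that moment, $\widehat B$ gives the value of $B$ there. So $\mathrm{next}$ can compare the present labels with those of a later marked moment that has no marked moment in between. The formula $\mathrm{same}$ holds at the earlier marked moments that have the same address as the last one.

Given an input, take the conjunction of $m\wedge\Hs\neg m\wedge\bigwedge_i\neg a_i$ and $\Box\G^=(m\to B)$, where $B$ states the following.
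\begin{enumerate}
\item Exactly one tile holds, it shows the tape borders at the extreme addresses, and $\Diamond\G\neg m$ holds.
\item If the address is not maximal, there is a next moment with the succeeding address and a horizontally compatible tile. If it is maximal, there is a next moment with address $0$; if the owner is universal, there is one for each of the two moves.
\item If $\G\neg m\wedge\neg\Pa\,\mathrm{same}$, then the tile agrees with the initial configuration at the present address.
\item If $\G\neg m$, then $\neg(d'\wedge\Pa(\mathrm{same}\wedge\G\neg\mathrm{same}\wedge d))$ for each vertically incompatible pair $(d,d')$.
\end{enumerate}
This formula has size polynomial in $k$.

In a model, start at the given moment and repeatedly choose the witnesses demanded by (2). The marked predecessors of a chosen moment are exactly the finitely many chosen moments below it. By (1), each chosen moment is the last marked moment of some history, so (3) and (4) apply to it. They force the successive rows to follow the machine, which gives a strategy avoiding rejection.

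Conversely, write such a strategy as a tree of marked moments, and add an unmarked leaf immediately above each of them. This is a model of the formula. Hence satisfiability is \EXP-hard. As \EXP\ is closed under complement, this completes the proof of Main Theorem~\ref{main:complexity}. \qed

\section{Perspectives}

\subsection{The second-order reading}
In a language with propositional quantifiers, $\Name$ is derivable from the generalisation rule of \cite{BDMP} and the single axiom $\exists X\,\nm(X)$. In the completeness proof, names supply the parameters that make the sets $U_x$ definable. Apart from this, $\Lim$ is applied only to sets defined by Ockhamist formulas. So, for this fragment, the passage from Henkin to full semantics needs no comprehension axiom, only one definable instance of Zorn's lemma.

\subsection{The size of models}
Segments are countable, and our construction uses only grafting and limits of $\omega$-sequences, nested to finite depth. Hence every satisfiable formula has a model with at most $2^{\aleph_0}$ moments in which every history is countable.

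\section{Conclusions}
We have given a finite axiomatisation of Ockhamist tense logic for its full semantics, and determined its complexity. Both results come from one fixed point computation, which is complete for the canonical Henkin structure and sound for full trees.

Two questions remain. We do not know whether $\Name$ can be replaced by finitely many schemes of the propositional language. We also leave open the extension by `since' and `until'. There a limit is no longer described by the events occurring cofinally in it, so Lemma~\ref{lem:limit} would need a substitute.

\begin{thebibliography}{99}
\bibitem{BDMP} J.~Becker, A.~Das, S.~Marin and P.~Padhiar. The proof theory and semantics of second-order (intuitionistic) tense logic. arXiv:2602.06253, 2026.
\bibitem{BdRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.
\bibitem{Burgess79} J.~P. Burgess. Logic and time. \emph{J. Symbolic Logic} 44, 1979.
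\bibitem{CKS} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{Gabbay} D.~M. Gabbay. An irreflexivity lemma with applications to axiomatizations of conditions on tense frames. In \emph{Aspects of Philosophical Logic}, Reidel, 1981.
\bibitem{GH} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.
\bibitem{GS} Y.~Gurevich and S.~Shelah. The decision problem for branching time logic. \emph{J. Symbolic Logic} 50, 1985.
\bibitem{JL} J.~Johannsen and M.~Lange. $\mathrm{CTL}^+$ is complete for double exponential time. In \emph{ICALP}, 2003.
\bibitem{McNaughton} R.~McNaughton. Infinite games played on finite graphs. \emph{Ann. Pure Appl. Logic} 65, 1993.
\bibitem{Prior} A.~N. Prior. \emph{Past, Present and Future}. Oxford University Press, 1967.
\bibitem{Reynolds97} M.~Reynolds. A decidable temporal logic of parallelism. \emph{Notre Dame J. Formal Logic} 38, 1997.
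\bibitem{Reynolds01} M.~Reynolds. An axiomatization of full computation tree logic. \emph{J. Symbolic Logic} 66, 2001.
\bibitem{Reynolds02} M.~Reynolds. Axioms for branching time. \emph{J. Logic Comput.} 12, 2002.
\bibitem{Reynolds03} M.~Reynolds. An axiomatization of Prior's Ockhamist logic of historical necessity. In \emph{Advances in Modal Logic}, vol.~4, 2003.
\bibitem{Reynolds05} M.~Reynolds. An axiomatization of $\mathrm{PCTL}^*$. \emph{Inform. and Comput.} 201, 2005.
\bibitem{Thomason} R.~H. Thomason. Combinations of tense and modality. In \emph{Handbook of Philosophical Logic}, vol.~II, Reidel, 1984.
\bibitem{Zanardo} A.~Zanardo. A finite axiomatization of the set of strongly valid Ockhamist formulas. \emph{J. Philos. Logic} 14, 1985.
\bibitem{Zielonka} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.
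\end{thebibliography}

\end{document}
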